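\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{{\bf Sum choice numbers of complete bipartite graphs,\\
a proof without probability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The sum choice number $\chi_{sc}(G)$ is the least total of prescribed list
sizes that guarantees a proper coloring of $G$ from the lists.
F\"uredi and Kantor proved that
$\chi_{sc}(K_{a,q})=2q+\Theta(a\sqrt{q\log a})$ for $a\geq 2$ and
$q\geq 4a^2\log a$.

We give a short, self-contained proof for the same range, with better
constants. The probabilistic argument for the upper bound is replaced by an
induction whose only ingredient is the choice of a color of least cost per
vertex. The lower bound uses their construction, with a direct count that
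treats all $a\geq 2$ together.
\end{abstract}

\section{Lists of unequal sizes}

Let $G$ be a graph and let $f$ assign a positive integer to each of its
vertices. Call $f$ {\em sufficient} if, whenever every vertex $v$ receives a
list $L(v)$ of $f(v)$ colors, $G$ has a proper coloring in which each vertex
takes a color from its own list. The smallest value of $\sum_v f(v)$ for a
sufficient $f$ is the {\em sum choice number} $\chi_{sc}(G)$, a parameter due
to Isaak~\cite{I}.

To show that $f$ is not sufficient, it is enough to find lists of sizes
$|L(v)|\geq f(v)$ on a subgraph which cannot be colored from them, since
shortening the lists and restoring the rest of the graph cannot help.
All logarithms are natural.

\section{Complete bipartite graphs with one small part}

Write $A$ and $Q$ for the parts of $K_{a,q}$, of sizes $a$ and $q$.
The exact formulas
\begin{equation}\label{exact}
\begin{aligned}
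 \chi_{sc}(K_{2,q})&=2q+1+\lfloor\sqrt{4q+1}\rfloor,\\
 \chi_{sc}(K_{3,q})&=2q+1+\lfloor\sqrt{12q+4}\rfloor
\end{aligned}
\end{equation}
are due to Berliner, Bostelmann, Brualdi and Deaett~\cite{BBBD} and to
Heinold~\cite{H}, respectively. F\"uredi and Kantor~\cite{FK} determined the
order of $\chi_{sc}(K_{a,q})-2q$ for every $a$, provided that
$q\geq 4a^2\log a$. We prove their theorem with the following constants.

\begin{theorem}\label{main}
If $a\geq 2$ and $q\geq 4a^2\log a$, then
\[
 2q+\tfrac1{10}\,a\sqrt{q\log a}\;\leq\;\chi_{sc}(K_{a,q})
 \;\leq\;2q+3a\sqrt{q\log a}.
\]
\end{theorem}

The upper bound in~\cite{FK} is obtained by reserving a random set of colors
for $A$ and then deleting some of them. The analysis combines the
inequalities of Markov and Chernoff with a union bound. Alon, Cambie and
Kang~\cite{ACK} treat more general list sizes by the same method.
Zhu~\cite{Z} obtains a constant better than ours by a longer analysis of a
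randomly ordered process.

The proof in Section~\ref{upper} needs one averaging step and the inequality
$\log(1-y)\leq -y$. Its selection rule, least cost per newly covered element,
is borrowed from the greedy algorithm for weighted set cover
(Chv\'atal~\cite{C}). A related minimum degree rule appears in the last
section of~\cite{FK}, where $A$ is a clique. That rule handles one list at
each step and leads to lists of order $\sqrt{aq}$.

The construction and the outline of Section~\ref{lower} are those
of~\cite{FK}, and the parameters are rounded much as in~\cite[Section~2]{Z}.
The simplification there is in the counting. One vertex of $A$ pays for all
the one-element lists in $Q$, after which we only have to add up nonnegative
terms. In particular, the formulas~(\ref{exact}), on which \cite{FK} relies
for small $a$, are not needed. No result quoted in this section is used in
the proofs.

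\section{Upper bound, the cheapest color goes first}\label{upper}

\begin{theorem}\label{ub}
Let $a\geq 1$ and $q\geq 0$ be integers, and let $s>2\sqrt{q\log a}$.
If the lists on $A$ have at least $s$ colors and the lists on $Q$ have two,
then $K_{a,q}$ can be properly colored from them.
\end{theorem}

\begin{proof}
We use induction on $a$. For each color $x$ that occurs in a list on $A$, let
$k(x)$ and $d(x)$ be the numbers of vertices of $A$ and of $Q$, respectively,
whose lists contain $x$. Then $\sum k(x)\geq as>0$ and $\sum d(x)\leq 2q$.
So for some $x$ the numbers $k=k(x)\geq 1$ and $d=d(x)$ satisfy
\begin{equation}\label{cheap}
 \frac dk\leq\frac{2q}{as}.
\end{equation}
Give the color $x$ to these $k$ vertices of $A$, and give each of these $d$
vertices of $Q$ the other color on its list. Delete the colors just used on
$Q$, at most $d$ in number, from the remaining lists on $A$. As the remaining
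lists on $Q$ do not contain $x$, any proper coloring of the remaining
$K_{a-k,\,q-d}$ from its lists completes a proper coloring of $K_{a,q}$.

If $k=a$, as must happen when $a=1$, the remaining graph has no edges and we
are done. If $k<a$, then (\ref{cheap}) and $\log(1-k/a)\leq -k/a$ give
\[
 s(s-2d)>4q\Bigl(\log a-\frac ka\Bigr)\geq 4q\log(a-k)\geq 0 .
\]
Hence $s>2d$, and each remaining list on $A$ has size at least
\[
 s-d\geq\sqrt{s(s-2d)}>2\sqrt{(q-d)\log(a-k)} .
\]
The induction hypothesis now colors $K_{a-k,\,q-d}$.
\end{proof}

Taking $s=\lfloor 2\sqrt{q\log a}\rfloor+1$, we get
\[
 \chi_{sc}(K_{a,q})\leq 2q+2a\sqrt{q\log a}+a
\]
for all $a,q\geq 1$. In the range of Theorem~\ref{main} we have
$q\log a\geq 1$, so its upper bound follows.

\section{Lower bound, many lists have to be long}\label{lower}

We begin with the construction of F\"uredi and Kantor, and include its proof.

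\begin{lemma}\label{cube}
Let $t$ and $\ell$ be positive integers. If $f\leq t\ell$ on some $2^t$
vertices of $A$, and $f\leq 2$ on some $t\ell^2$ vertices of $Q$, then $f$ is
not sufficient.
\end{lemma}

\begin{proof}
Let $X_1,Y_1,\dots,X_t,Y_t$ be disjoint sets of $\ell$ colors each. As lists
for the given vertices of $A$ use the $2^t$ unions $Z_1\cup\dots\cup Z_t$ with
$Z_i\in\{X_i,Y_i\}$. For the given vertices of $Q$ use the $t\ell^2$ pairs
$\{x,y\}$ with $x\in X_i$ and $y\in Y_i$ for some $i$.

In a proper coloring, none of these pairs has both of its colors used on $A$.
So for each $i$ the colors used on $A$ miss some $Z_i\in\{X_i,Y_i\}$. Then
they miss $Z_1\cup\dots\cup Z_t$, which is the list of a vertex of $A$, a
contradiction.
\end{proof}

\begin{theorem}\label{lb}
If $a\geq 2$ and $q\geq 4a^2\log a$, then every sufficient $f$ on $K_{a,q}$
satisfies
\[
 \sum_v f(v)\geq 2q+\tfrac1{10}\,a\sqrt{q\log a}.
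\]
\end{theorem}

\begin{proof}
Number the vertices of $A$ so that $f(u_1)\leq\dots\leq f(u_a)$. Suppose that
$f=1$ on exactly $q_1$ vertices of $Q$, and $f\geq 3$ on exactly $q_3$ of them.
We have $f(u_1)>q_1$, since otherwise the one-element lists could use up the
list of $u_1$. The sum of $f$ over $Q$ is at least $2q-q_1+q_3$, so
\begin{equation}\label{excess}
 \sum_v f(v)-2q\;\geq\; q_3+f(u_2)+\dots+f(u_a).
\end{equation}
The hypothesis on $q$ says that $q/2\geq a\sqrt{q\log a}$, so we are done if
$q_3\geq q/2$. Assume therefore that $f\leq 2$ on at least $q/2$ vertices of
$Q$.

Define the integers $t$ and $\ell$ by
\[
 2^t\leq \frac a2+1<2^{t+1},\qquad
 \ell=\Bigl\lfloor\sqrt{q/(2t)}\Bigr\rfloor .
\]
Here $t\geq 1$, and $a<2^{t+2}\leq 2^{3t}$ gives $t>\frac13\log a$. Also
$2t\leq 2^t\leq a\leq q$, so $\ell\geq 1$ and hence
$\ell\geq\frac12\sqrt{q/(2t)}$. Since $t\ell^2\leq q/2$, Lemma~\ref{cube} shows
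that for every $i$ with $2^t\leq i\leq a$,
\[
 f(u_i)>t\ell\geq\sqrt{qt/8}>\tfrac15\sqrt{q\log a}.
\]
There are $a-2^t+1\geq a/2$ such terms, and all of them appear on the right
side of~(\ref{excess}).
\end{proof}

This completes the proof of Theorem~\ref{main}.

\bigskip
We close with a comparison of constants. The proofs in~\cite{FK} give $0.06$
in place of $\frac1{10}$, and use lists of size
$\lceil\sqrt{32q(1+\log a)}\rceil$ on $A$; it is remarked there that both can
be improved with more care. Zhu's result~\cite{Z} lowers the factor $2$ in
Theorem~\ref{ub} to $\sqrt{2/\log 3}\approx 1.35$. By Lemma~\ref{cube} with
$a=2^t$ and $q=t\ell^2$, it cannot be lowered below
$1/\sqrt{\log 2}\approx 1.20$.

\end{document}
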